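\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{label=\upshape{(\arabic*)},leftmargin=*}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\bg}{\mathrm{big}}
\newcommand{\cHom}{\mathscr{H}\kern-.5pt om}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\xr}{\xrightarrow}
\DeclareMathOperator{\Hom}{Hom}
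\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\title[Relative Poincar\'e duality without properness]{Relative Poincar\'e duality without properness in nonarchimedean geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Reinecke and Zavyalov showed that proper pushforward of Zariski-constructible complexes on rigid-analytic spaces commutes with Verdier duality. For $p$-torsion coefficients over a $p$-adic field, their formula becomes false if either hypothesis is dropped. We remove both hypotheses by viewing compactly supported cohomology as a sheaf on the big \'etale site of the target. The resulting duality holds for all \'etale complexes and all separated taut morphisms of finite relative dimension, and it extends to locally noetherian analytic adic spaces. As applications, we construct trace maps for all such morphisms of rigid-analytic spaces, and we prove that duality on the small \'etale site holds universally if and only if compactly supported pushforward commutes with base change.
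\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main results}

Fix a nonarchimedean field $K$ of characteristic $0$, an integer $n>0$, and the coefficient ring $\Lambda=\Z/n\Z$. Bhatt and Hansen \cite{BH} attached a dualizing complex $\omega_X$ to each rigid-analytic space $X$ over $K$. Confirming a conjecture of theirs, Li, Reinecke and Zavyalov \cite[Th.~1.1.1]{LRZ} constructed a trace $\Tr_f\colon \rR f_!\,\omega_X\to\omega_Y$ for every \emph{proper} morphism $f\colon X\to Y$, and proved that the resulting map
\begin{equation}\label{eqn:small-PD}
\PD_f(\F)\colon \rR f_*\rR\cHom(\F,\omega_X)\longrightarrow \rR\cHom(\rR f_!\F,\omega_Y)
\end{equation}
is an isomorphism for every \emph{Zariski-constructible} complex $\F$.

If $n$ is invertible in $\cO_K$, neither hypothesis is needed, by the duality theory of Berkovich and Huber \cite{Ber,Hub}. If the residue characteristic $p$ divides $n$, neither can be omitted. Indeed, for the closed unit disk over an algebraically closed field, $\Hh^2_c(\DD^1,\mu_p)$ and $\Hh^1(\DD^1,\FF_p)$ are infinite, although $\Hh^0(\DD^1,\FF_p)=\FF_p$ and $\Hh^1_c(\DD^1,\mu_p)=0$ \cite[Rmk.~6.4.11]{LRZ}. Extension by zero to $\PP^1$ turns this into a counterexample with $f$ proper. It is suggested in \cite[Rmk.~6.4.12]{LRZ} that the two infinite groups might be related by a duality involving higher Ext groups, but no precise statement is given there.

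We prove such a duality, with no assumption of properness, smoothness or constructibility. The starting point is that $\rR f_!$ does not commute with base change when $p\mid n$. Thus the complexes $\rR f_{T,!}\F_T$, for varying rigid-analytic spaces $T\to Y$, carry more information than $\rR f_!\F$. They form a complex $\rR f^{\bg}_!\F$ on the \emph{big} \'etale site of $Y$, and this is the object that should be dualized. We write $\epsilon^*$ for the pullback from the small to the big \'etale site. We write $\rR\cHom_{\bg}(A,\G)$ for the complex $\rR\cHom(A,\epsilon^*\G)$, formed on the big site and then restricted to the small one.

Call a morphism \emph{compactifiable} if it is locally of finite type, separated and taut, and the dimensions of its fibers are bounded locally on the target. These are the usual conditions under which $\rR f_!$ is defined on unbounded complexes. They hold for all quasicompact separated morphisms of rigid-analytic spaces.

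\begin{theorem}[Theorems~\ref{thm:trace} and \ref{thm:rigid-duality}]\label{intro:main}
Let $f\colon X\to Y$ be a compactifiable morphism of rigid-analytic spaces over $K$. There is a canonical trace $\Tr^{\bg}_f\colon \rR f^{\bg}_!\omega_X\to\epsilon^*\omega_Y$, and the associated map
\[
\PD^{\bg}_f(\F)\colon \rR f_*\rR\cHom(\F,\omega_X)\longrightarrow \rR\cHom_{\bg}(\rR f^{\bg}_!\F,\omega_Y)
\]
is an isomorphism for every $\F\in D(X_\et;\Lambda)$. If $f$ is proper and $\F$ is Zariski-constructible, then $\PD^{\bg}_f(\F)$ is the map \eqref{eqn:small-PD} of \cite{LRZ}.
\end{theorem}

For a smooth space over a point, this takes the following form. Its last assertion makes the suggestion of \cite[Rmk.~6.4.12]{LRZ} precise.

\begin{corollary}[Corollary~\ref{cor:absolute}]\label{intro:absolute}
Let $K$ be algebraically closed, let $f\colon X\to\Spa(K,\cO_K)$ be separated, taut and smooth of equidimension $d$, and let $\LL$ be a local system of finite free $\Lambda$-modules on $X$. Denote by $\cH^m_c(X,\LL)$ the cohomology sheaves of $\rR f^{\bg}_!\LL$. There is a spectral sequence
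\[
\mathrm{E}_2^{a,b}=\Ext^a_{\bg}\bigl(\cH^{2d-b}_c(X,\LL),\Lambda\bigr)\Longrightarrow \Hh^{a+b}\bigl(X,\LL^\vee(d)\bigr).
\]
For the closed unit disk, it gives
\[
\Hom_{\bg}\bigl(\cH^2_c(\DD^1,\mu_n),\Lambda\bigr)\simeq\Hh^0(\DD^1,\Lambda)
\quad\text{and}\quad
\Ext^1_{\bg}\bigl(\cH^2_c(\DD^1,\mu_n),\Lambda\bigr)\simeq\Hh^1(\DD^1,\Lambda).
\]
\end{corollary}

Restricting $\Tr^{\bg}_f$ to the small site gives a trace $\Tr_f\colon\rR f_!\,\omega_X\to\omega_Y$. So \eqref{eqn:small-PD} now makes sense for all compactifiable $f$, and one can ask when it is an isomorphism as it stands. We say that $(f,\F)$ \emph{has base change} if $g^*\rR f_!\F\to\rR f_{T,!}\F_T$ is an isomorphism for every $g\colon T\to Y$ locally of finite type.

\begin{theorem}[Theorems~\ref{thm:rigid-duality} and \ref{thm:omega-converse}]\label{intro:range}
Let $f$ and $\F$ be as in Theorem~\ref{intro:main}.
\begin{enumerate}
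\item If $(f,\F)$ has base change, then \eqref{eqn:small-PD} is an isomorphism.
\item Suppose that $f$ is partially proper and that $\F$ has overconvergent cohomology sheaves. Then $\PD_{f_L}(\F_L)$ is an isomorphism for all nonarchimedean extensions $L/K$ if and only if $(f_L,\F_L)$ has base change for all such $L$.
\end{enumerate}
\end{theorem}

\subsection{Duality over an arbitrary base}

We deduce Theorem~\ref{intro:main} from a statement that needs no ground field and allows any complex in place of $\omega_Y$. In this subsection, $f\colon X\to Y$ is a compactifiable morphism of locally noetherian analytic adic spaces with $n\in\cO_Y^\times$.

\begin{theorem}[Proposition~\ref{prop:formal}, Lemma~\ref{lem:local}, Theorem~\ref{thm:smooth}, Corollary~\ref{cor:local-formula}]\label{intro:general}
There is a functor $f^\natural\colon D(Y_\et;\Lambda)\to D(X_\et;\Lambda)$ with the following properties.
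\begin{enumerate}
\item For all $\F\in D(X_\et;\Lambda)$ and $\G\in D(Y_\et;\Lambda)$, there is a functorial isomorphism
\[
\rR f_*\rR\cHom(\F,f^\natural\G)\xr{\ \sim\ }\rR\cHom_{\bg}(\rR f^{\bg}_!\F,\G).
\]
\item If $f$ is smooth of equidimension $d$, then $f^\natural\G\simeq f^*\G(d)[2d]$.
\item The functor $f^\natural$ is local on $X$ and $Y$. If $f=h\circ i$, where $i$ is a closed immersion and $h$ is compactifiable and smooth of equidimension $d$, then $f^\natural\G\simeq\rR i^!h^*\G(d)[2d]$.
\end{enumerate}
\end{theorem}

The existence of a functor satisfying (1) is formal. The content of the theorem lies in (2) and (3), which compute it. Formula (2) is false for the right adjoint $\rR f^!$ of Huber's functor $\rR f_!$, as the closed disk shows.

Restriction to the small site turns (1) into a map
\[
\PD_f(\F,\G)\colon\rR f_*\rR\cHom(\F,f^\natural\G)\longrightarrow\rR\cHom(\rR f_!\F,\G).
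\]
Once $\G$ is allowed to vary, the extra assumptions in Theorem~\ref{intro:range}(2) are no longer needed.

\begin{theorem}[Theorem~\ref{thm:criterion}]\label{intro:criterion}
For any $\F\in D(X_\et;\Lambda)$, the pair $(f,\F)$ has base change if and only if $\PD_{f_T}(\F_T,\G)$ is an isomorphism for every $T\to Y$ locally of finite type and every $\G\in D(T_\et;\Lambda)$.
\end{theorem}

This gives something new even for proper morphisms: duality on the small site holds over any base, for singular $f$ and for arbitrary $\G$ (Corollary~\ref{cor:proper}).

Let us compare with earlier work. Duality for $\FF_p$-local systems on smooth proper spaces is due to Zavyalov \cite{Zav25} and Mann \cite{Man}. Mann also proves duality for all smooth morphisms, but for solid almost $\cO^+/p$-modules and a functor $f_!$ that differs from Huber's. Using this formalism, Pignon-Ywanne \cite{PY} proved duality in its usual form for overconvergent $\FF_p$-sheaves on smooth partially proper spaces that satisfy a primitive comparison theorem with compact support, and verified this condition for $p$-adic period domains.

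The idea of dualizing cohomology as a sheaf on a big site is much older; it appears for instance in Milne's flat duality \cite{Mil}. Suzuki \cite{Suz} uses it for $p$-adic tubular neighborhoods of affine curves, with sheaves on a site of extensions of the residue field. The results closest in shape to Theorem~\ref{intro:main} concern pro-\'etale $\QQ_p$-cohomology, viewed as a functor on perfectoid spaces. They are due to Colmez--Gilles--Nizio\l{} \cite{CGN} and Ansch\"utz--Le~Bras--Mann \cite{ALM} for smooth partially proper spaces, and to Li--Nizio\l--Reinecke--Zavyalov \cite{LNRZ} for local systems on proper spaces. All three pass through the Fargues--Fontaine curve. Our theorems concern torsion coefficients, and they include morphisms that are not partially proper and sheaves that are not overconvergent.

The proof of Theorem~\ref{intro:general} uses no $p$-adic Hodge theory and no finiteness theorem. Because $\F$ is arbitrary, the statement is local on $X$, so it reduces to the projective line $\pi\colon\PP^1_S\to S$. There we follow the method of \cite{Zav23} and \cite[\S~6.4]{LRZ}, which derives duality from a trace map and the class of the diagonal; compare also the ambidexterity theorem of \cite{AHI}. That method needs base change, which on the big site holds by construction. The difficulty is that a general complex on the big site has neither a Gysin map nor a trace map. We isolate two properties that supply them: compatibility with restriction to closed subspaces, and the projective bundle formula for $\PP^1$. Both hold for complexes coming from the small site, and both survive compactly supported pushforward. On complexes with these properties, $\rR\pi_*$ turns out to be left adjoint to $\pi^*(1)[2]$.

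\subsection{Traces for non-proper maps}

In \cite[Rmk.~1.3.2]{LRZ}, it is expected that trace maps exist for separated taut morphisms. The proper trace is glued there by means of the estimate $\rR\cHom(\rR f_!\,\omega_X,\omega_Y)\in D^{\ge0}$, which is left open for general $f$. We glue on $X$ instead. By Theorem~\ref{intro:general}, the complex $f^\natural\omega_Y$ is locally isomorphic to $\omega_X$, and the local isomorphisms can be normalized at the classical points.

\begin{theorem}[Theorem~\ref{thm:trace}, Proposition~\ref{prop:trace-properties}]\label{intro:trace}
For every compactifiable morphism $f\colon X\to Y$ of rigid-analytic spaces over $K$, there is a canonical isomorphism $\omega_X\simeq f^\natural\omega_Y$. The induced traces $\Tr_f\colon\rR f_!\,\omega_X\to\omega_Y$ are compatible with composition and are \'etale local on $Y$. They agree with the traces of \cite{LRZ} if $f$ is smooth or proper.
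\end{theorem}

\begin{remark}
We do not decide whether the above estimate holds on the small site, nor whether the assumptions in Theorem~\ref{intro:range}(2) are necessary. We also make no claim of biduality, that is, of recovering $\rR f^{\bg}_!\F$ from its dual.
\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} recalls Huber's functor $\rR f_!$ and extends it to the big \'etale site. Section~\ref{sec:P1} contains the key step, duality for the projective line. Section~\ref{sec:general} deduces Theorems~\ref{intro:general} and \ref{intro:criterion}. Section~\ref{sec:rigid} turns to rigid-analytic spaces and proves the remaining results.

\subsection*{Notation and conventions}
All adic spaces are analytic and locally noetherian, that is, covered by spectra of strongly noetherian Tate rings. The integer $n$ is invertible in their structure sheaves $\cO$, but not necessarily in $\cO^+$. Nonarchimedean fields are complete, and $\Spa(L)$ stands for $\Spa(L,\cO_L)$. We denote by $\DD^d_S$, $\bA^d_S$ and $\PP^1_S$ the closed unit polydisk, the analytic affine space and the analytic projective line over $S$. A subscript $T$ on a space, a morphism or an \'etale complex denotes base change to $T$.

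Sheaves are sheaves of $\Lambda$-modules. Derived categories are unbounded, and we omit $\Lambda$ from their notation. Tensor products are derived. We abbreviate $(d)[2d]$ to $\tw{d}$. The symmetry of $\Lambda\tw1\otimes\Lambda\tw1$ is the identity, so these twists can be moved without signs. Numbered references to \cite{LRZ} follow the version of October 2024.

\section{Preliminaries}\label{sec:prelim}

\subsection{Compactly supported pushforward}

We first list what we need from Huber's theory.

A compactifiable morphism $f\colon X\to Y$ has a universal compactification $f=\ov f\circ j$. Here $j\colon X\to\ov X$ is an open immersion and $\ov f$ is partially proper, of the same transcendence dimension as $f$ \cite[\S~5.1]{Hub}. In general, $\ov f$ is not locally of finite type. One sets $\rR f_!=\rR\ov f_!\circ j_!$, where $\ov f_!$ takes sections with proper support. Any other compactification gives the same functor, and there are associative isomorphisms $\rR(gf)_!\simeq\rR g_!\rR f_!$ \cite[\S~5.4]{Hub}.

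\begin{theorem}[{Huber; \cite[\S\S~5.3--5.5]{Hub}}]\label{thm:huber}
Let $f\colon X\to Y$ be compactifiable, or partially proper with transcendence dimension bounded locally on $Y$.
\begin{enumerate}
\item If $f$ has transcendence dimension at most $d$, then $\rR f_!$ has cohomological dimension at most $2d$. The functor $\rR f_!$ commutes with direct sums.
\item The projection map $\G\otimes\rR f_!\F\to\rR f_!(f^*\G\otimes\F)$ is an isomorphism.
\item For $g\colon T\to Y$, the base change map $g^*\rR f_!\F\to\rR f_{T,!}\F_T$ is an isomorphism if $g$ has transcendence dimension $0$. It is an isomorphism for every $g$ if $f$ is \'etale or finite.
\end{enumerate}
\end{theorem}

See in particular \cite[Th.~5.4.6, Prop.~5.5.8, Th.~5.5.9]{Hub}, and \cite[Prop.~2.6.3, Lem.~2.7.6]{Hub} for the last sentence. The bound in (1) allows one to pass to unbounded complexes. Part (3) applies when $g$ is a closed immersion. It also applies when $g$ is the geometric point given by a completed algebraic closure of a residue field, and then it identifies the stalk of $\rR f_!\F$ with the compactly supported cohomology of the geometric fiber.

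We will use three geometric facts without further comment. Quasicompact separated morphisms are taut \cite[Lem.~5.1.3]{Hub}. A morphism $X\to Y$ locally of finite type factors, locally on $X$ and $Y$, through a closed immersion into some $\DD^d_Y$. A smooth morphism of equidimension $d$ factors locally through an \'etale morphism to $\DD^d_Y$ \cite[Cor.~1.6.10]{Hub}.

\subsection{The big \'etale site}\label{sec:big-site}

\begin{definition}
The \emph{big \'etale site} $S_\bg$ of an adic space $S$ is the category of adic spaces locally of finite type over $S$, with the \'etale topology.
\end{definition}

The affinoids of finite type over affinoid opens of $S$ form an essentially small family of generators, so there is no set-theoretic issue. The following facts are formal and are the same as for schemes.

For $T\in S_\bg$, restriction to the small site of $T$ is an exact functor $A\mapsto A_T$. These functors commute with direct sums and tensor products, and together they detect isomorphisms in $D(S_\bg)$. They preserve K-injective complexes, since they have exact left adjoints. Each morphism $g\colon T'\to T$ in $S_\bg$ gives a \emph{transition map}
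\[
c_g\colon g^*A_T\longrightarrow A_{T'}.
\]
Transition maps are compatible with composition, and they are isomorphisms for \'etale $g$. A morphism of big \emph{sheaves} is the same as a family of morphisms on the sites $T_\et$ that commute with the transition maps.

The functor $A\mapsto A_S$ has a fully faithful left adjoint $\epsilon^*\colon D(S_\et)\to D(S_\bg)$, with $(\epsilon^*\F)_T=\F_T$. On $T_\et$, the counit
\[
\kappa\colon\epsilon^*A_S\longrightarrow A
\]
is the transition map of $T\to S$. We call $A$ \emph{cartesian} if $\kappa$ is an isomorphism. We write $\Lambda$ also for $\epsilon^*\Lambda$.

If $g\colon S'\to S$ is locally of finite type, then $S'_\bg$ is the localization of $S_\bg$ at $S'$. We denote the restriction of $A$ by $g^*A$ or $A|_{S'}$. Its right adjoint satisfies $(\rR g_*A')_T=\rR g_{T,*}(A'_{S'\times_ST})$. In particular, on big sites $\rR g_*$ commutes with every base change that is locally of finite type.

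\begin{notation}
For $A\in D(S_\bg)$ and $\G\in D(S_\et)$, we set $\rR\cHom_\bg(A,\G)\coloneqq\rR\cHom(A,\epsilon^*\G)_S$. Thus, for $\E\in D(S_\et)$,
\begin{equation}\label{eqn:hom-big}
\Hom\bigl(\E,\rR\cHom_\bg(A,\G)\bigr)=\Hom(\epsilon^*\E\otimes A,\epsilon^*\G).
\end{equation}
Restriction to $S_\et$ gives a map $\rR\cHom_\bg(A,\G)\to\rR\cHom(A_S,\G)$. It is an isomorphism if $A$ is cartesian, since $\epsilon^*$ is fully faithful.
\end{notation}

\subsection{Compact supports on the big site}

\begin{construction}\label{constr:big-shriek}
Let $h\colon Z\to Y$ be partially proper. For a sheaf $A$ on $Z_\bg$ and $T\in Y_\bg$, put
\[
(h_!A)(T)\coloneqq\{s\in A(Z_T)\mid\text{the support of $s$ is proper over $T$}\}.
\]
Here the support is that of $s$ as a section of $A_{Z_T}$. The support of a pullback of $s$ is a closed subset of the preimage of the support of $s$, so $h_!A$ is a sheaf on $Y_\bg$. The functor $h_!$ is left exact, and we denote its derived functor by $\rR h_!$. If $h$ is proper, then $\rR h_!=\rR h_*$. For an open immersion $j$, we denote by $j_!$ the exact left adjoint of $j^*$ on big sites.

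If $f=\ov f\circ j$ is the universal compactification of a compactifiable morphism $f\colon X\to Y$, we define
\[
\rR f^\bg_!\coloneqq\rR\ov f_!\circ j_!\colon D(X_\bg)\longrightarrow D(Y_\bg).
\]
For $\F\in D(X_\et)$, we write $\rR f^\bg_!\F$ instead of $\rR f^\bg_!\epsilon^*\F$.
\end{construction}

\begin{lemma}\label{lem:big-shriek}
Let $f\colon X\to Y$ be compactifiable and let $A\in D(X_\bg)$.
\begin{enumerate}
\item We have $(\rR f^\bg_!A)_T=\rR f_{T,!}(A_{X_T})$. The transition maps are Huber's base change maps, followed by the maps induced by the transition maps of $A$. The functor $\rR f^\bg_!$ commutes with direct sums.
\item The functor $\rR f^\bg_!$ may be computed with any compactification, and hence commutes with restriction to $T_\bg$ for $T\in Y_\bg$. If $g\colon Y\to Z$ and $gf$ are compactifiable, there is an isomorphism $\rR(gf)^\bg_!\simeq\rR g^\bg_!\rR f^\bg_!$ that restricts to Huber's on each small site.
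\item For $\G\in D(Y_\et)$, there is a projection isomorphism $\epsilon^*\G\otimes\rR f^\bg_!A\simeq\rR f^\bg_!(\epsilon^*f^*\G\otimes A)$. It restricts to Huber's on each small site and is compatible with the isomorphisms in \textup{(2)}.
\item For $\F\in D(X_\et)$, the complex $\rR f^\bg_!\F$ is cartesian if and only if $(f,\F)$ has base change. In particular, $\rR f^\bg_!\F=\epsilon^*\rR f_!\F$ if $f$ is \'etale or finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). On sheaves, the definitions give $(\ov f_!A')_T=\ov f_{T,!}(A'_{\ov X_T})$ and $(j_!A)_{\ov X_T}=j_{T,!}(A_{X_T})$, with the stated transition maps. These identities pass to derived functors, because restriction to a small site is exact and preserves K-injective complexes. Moreover, $\ov X_T$ is a compactification of $X_T$ over $T$. The claim on direct sums now follows from Theorem~\ref{thm:huber}(1).

(2). Huber's isomorphisms are obtained by Deligne's gluing procedure \cite[Exp.~XVII, \S~3.3]{SGA4} from maps of two kinds and their inverses. The first is $\rR(ba)_!\to\rR b_!\rR a_!$ for partially proper $a$ and $b$, derived from the equality $(ba)_!=b_!a_!$. The second is
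\[
k_!\rR a'_!\longrightarrow\rR a_!k'_!
\]
for a commutative square $ka'=ak'$ in which $a,a'$ are partially proper and $k,k'$ are open immersions. It is adjoint to an identification $\rR a'_!\simeq k^*\rR a_!k'_!$. That identification is a map of the first kind, for the factorization of $a'$ through the fiber product of $a$ and $k$. The same definitions make sense on big sites. By the proof of (1), the resulting maps restrict to Huber's maps on every small site. So they are isomorphisms, and we form the same composites.

(3). For $j_!$, the projection isomorphism exists in any topos. For $\ov f_!$, multiplication of sections gives a map $\epsilon^*\G\otimes\ov f_!A'\to\ov f_!(\epsilon^*\ov f^*\G\otimes A')$ of underived tensor products. We derive it using a K-flat representative of $\G$ and a K-injective representative of $A'$. The result is an isomorphism by (1) and Theorem~\ref{thm:huber}(2). The equality $(ba)_!=b_!a_!$ respects multiplication of sections, so maps of the first kind commute with projection maps. By adjunction, so do maps of the second kind.

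(4). This follows from (1) and Theorem~\ref{thm:huber}(3).
\end{proof}

\section{Duality for the projective line}\label{sec:P1}

In this section, we prove duality for the relative projective line on a suitable category of big complexes. All functors are taken on big sites unless stated otherwise. We fix an adic space $S$ and write
\[
\pi=\pi_S\colon\PP^1_S\to S,\qquad \xi=c_1\bigl(\cO(1)\bigr)\in\Hh^2\bigl(\PP^1_S,\Lambda(1)\bigr).
\]
We regard $\xi$ as a map $\Lambda\to\Lambda\tw1$. For a complex $M$ on $\PP^1_S$, we also write $\xi$ for the induced map $M\to M\tw1$.

\subsection{Admissible complexes}

For $B\in D(S_\bg)$, the map $(\id,\xi)\colon\pi^*B\oplus\pi^*B\tw{-1}\to\pi^*B$ has an adjoint
\[
\beta_B\colon B\oplus B\tw{-1}\longrightarrow\rR\pi_*\pi^*B.
\]

\begin{definition}\label{def:admissible}
A complex $B\in D(S_\bg)$ is \emph{admissible} if
\begin{enumerate}[label=\upshape{(\alph*)}]
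\item the transition map $i^*B_T\to B_Z$ is an isomorphism for every closed immersion $i\colon Z\to T$ in $S_\bg$, and
\item $\beta_B$ is an isomorphism.
\end{enumerate}
For admissible $B$, we define
\[
t_B\colon\rR\pi_*\pi^*B\tw1\xr{\ \beta_B^{-1}\ }B\tw1\oplus B\longrightarrow B
\]
using the second projection. We denote by $D^{\mathrm{adm}}(S_\bg)\subset D(S_\bg)$ the full subcategory of admissible complexes.
\end{definition}

The map $t_B$ is natural with respect to \emph{all} morphisms between admissible complexes, since $\beta_B$ is natural. This is the reason for imposing (b).

\begin{lemma}\label{lem:admissible}
\leavevmode
\begin{enumerate}
\item Every cartesian complex $B$ is admissible, and $t_B$ corresponds to $\id_B\otimes t_\Lambda$ under the projection isomorphism.
\item If $g\colon S'\to S$ is locally of finite type and $B\in D^{\mathrm{adm}}(S_\bg)$, then $g^*B$ is admissible and $t_{g^*B}=g^*t_B$.
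\item Let $h\colon X\to S$ be partially proper, with transcendence dimension bounded locally on $S$, and let $A\in D^{\mathrm{adm}}(X_\bg)$. Then $\rR h_!A$ is admissible, and $t_{\rR h_!A}=\rR h_!(t_A)$ under the isomorphism
\begin{equation}\label{eqn:swap}
\rR\pi_{S,*}\pi_S^*\rR h_!A=\rR\pi_{S,*}\rR h'_!\pi_X^*A\simeq\rR h_!\rR\pi_{X,*}\pi_X^*A,
\end{equation}
where $h'\colon\PP^1_X\to\PP^1_S$ is the base change of $h$.
\item If $f\colon X\to S$ is compactifiable and $\F\in D(X_\et)$, then $\rR f^\bg_!\F$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Condition (a) is clear. The projective bundle formula \cite[Prop.~3.2.2]{LRZ} states that $(1,\xi)\colon\Lambda\oplus\Lambda\tw{-1}\to\rR\pi_{T,*}\Lambda$ is an isomorphism on $T_\et$ for every adic space $T$. Hence $\beta_\Lambda$ is an isomorphism. The map $\beta_B$ is the composite of $\id_B\otimes\beta_\Lambda$ and the projection map $B\otimes\rR\pi_*\Lambda\to\rR\pi_*\pi^*B$. The latter is an isomorphism by Lemma~\ref{lem:big-shriek}(3).

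(2). Condition (a) passes to $g^*B$, and $\beta_{g^*B}=g^*\beta_B$.

(3). Let $i\colon Z\to T$ be a closed immersion in $S_\bg$, with base change $i'\colon X_Z\to X_T$. The transition map of $\rR h_!A$ is
\[
i^*\rR h_{T,!}A_{X_T}\longrightarrow\rR h_{Z,!}\,i'^*A_{X_T}\longrightarrow\rR h_{Z,!}A_{X_Z}.
\]
The first arrow is an isomorphism by Theorem~\ref{thm:huber}(3), and the second by condition (a) for $A$.

It remains to see that \eqref{eqn:swap} identifies $\beta_{\rR h_!A}$ with $\rR h_!(\beta_A)$. The first components are the adjunction units. They correspond to each other, since both are induced by pulling back sections from $X_T$ to $\PP^1_{X_T}$. The second components are obtained from the first by composing with $\xi$. The map $\xi$ on $\rR h'_!\pi_X^*A$ is $\rR h'_!$ of the map $\xi$ on $\pi_X^*A$, by naturality of the projection map with respect to $\xi\colon\Lambda\to\Lambda\tw1$. So the second components correspond as well.

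(4). Write $f=\ov f\circ j$. The complex $j_!\epsilon^*\F=\epsilon^*j_!\F$ is cartesian, so (1) and (3) apply.
\end{proof}

\subsection{The adjunction}

Put $P=\PP^1_S$ and $W=P\times_SP$. Let $q_1,q_2\colon W\to P$ be the projections, let $\Delta\colon P\to W$ be the diagonal, and set $\xi_k=q_k^*\xi$. Each $q_k$ identifies $W$ with $\PP^1_P$. The class of $\cO(1)$ for this structure is $\xi_{3-k}$, whereas $\xi_k$ comes from the base. For $M\in D^{\mathrm{adm}}(P_\bg)$, Definition~\ref{def:admissible} therefore gives maps
\[
t^{(k)}_M\colon\rR q_{k,*}q_k^*M\tw1\longrightarrow M\qquad(k=1,2).
\]
We write $\rho\colon q_k^*M\to\Delta_*\Delta^*q_k^*M=\Delta_*M$ for the adjunction unit. We first use condition (a) to construct a Gysin map.

\begin{lemma}\label{lem:gysin}
There are maps $\gamma_A\colon\Delta_*A\to q_1^*A\tw1$, natural in $A\in D^{\mathrm{adm}}(P_\bg)$, such that
\[
\gamma_A\circ\rho=\xi_1+\xi_2\colon q_1^*A\longrightarrow q_1^*A\tw1.
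\]
\end{lemma}

\begin{proof}
The class $\xi_1+\xi_2$ is the first Chern class of $\cO(1,1)\simeq\cO(\Delta)$, which is trivial off the diagonal. Hence on $W_\et$ it factors as
\[
\Lambda\longrightarrow\Delta_*\Lambda\xr{\ \delta\ }\Lambda\tw1.
\]
We fix such a $\delta$. By Lemma~\ref{lem:big-shriek}(4), applying $\epsilon^*$ gives a factorization of the same form on $W_\bg$.

Put $N=q_1^*A$ and consider the projection map $\lambda\colon N\otimes\Delta_*\Lambda\to\Delta_*\Delta^*N=\Delta_*A$. For $T\in W_\bg$, let $i\colon Z\to T$ be the base change of $\Delta$. On $T_\et$, the map $\lambda$ is
\[
N_T\otimes i_*\Lambda=i_*i^*N_T\xr{\ i_*(c_i)\ }i_*N_Z.
\]
This is an isomorphism by condition (a). So $\lambda$ is an isomorphism, and we set $\gamma_A\coloneqq(\id_N\otimes\delta)\circ\lambda^{-1}$. Since $\lambda^{-1}\circ\rho$ is the tensor product of $\id_N$ with $\Lambda\to\Delta_*\Lambda$, the formula follows.
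\end{proof}

\begin{lemma}\label{lem:section}
Let $k\in\{1,2\}$ and $M\in D^{\mathrm{adm}}(P_\bg)$. Let $\gamma\colon\Delta_*M\to q_k^*M\tw1$ be any map with $\gamma\circ\rho=\xi_1+\xi_2$. Then the composite
\[
M=\rR q_{k,*}\Delta_*M\xr{\ \rR q_{k,*}(\gamma)\ }\rR q_{k,*}q_k^*M\tw1\xr{\ t^{(k)}_M\ }M
\]
is the identity.
\end{lemma}

\begin{proof}
Let $\upsilon\colon M\to\rR q_{k,*}q_k^*M$ be the unit. As $q_k\Delta=\id$, we have $\rR q_{k,*}(\rho)\circ\upsilon=\id_M$. So the composite in question equals
\[
t^{(k)}_M\circ\rR q_{k,*}(\gamma\circ\rho)\circ\upsilon=t^{(k)}_M\circ\rR q_{k,*}(\xi_{3-k})\circ\upsilon+t^{(k)}_M\circ\rR q_{k,*}(\xi_k)\circ\upsilon.
\]
The map $\rR q_{k,*}(\xi_{3-k})\circ\upsilon$ is the second component of $\beta_M\tw1$, so the first term is the identity. By naturality of the unit, $\rR q_{k,*}(\xi_k)\circ\upsilon=\upsilon\tw1\circ\xi$. This factors through the first component of $\beta_M\tw1$, so the second term is zero.
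\end{proof}

\begin{theorem}\label{thm:P1}
For $A\in D^{\mathrm{adm}}(P_\bg)$ and $B\in D^{\mathrm{adm}}(S_\bg)$, the map
\[
\Hom\bigl(A,\pi^*B\tw1\bigr)\longrightarrow\Hom(\rR\pi_*A,B),\qquad a\longmapsto t_B\circ\rR\pi_*(a),
\]
is bijective.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:admissible}, the functors $\rR\pi_*$ and $\pi^*\tw1$ preserve admissible complexes. We show that they form an adjoint pair between the categories $D^{\mathrm{adm}}$, with counit $t$.

\smallskip\noindent\textit{Step 1. The unit.} Base change on big sites gives $\pi^*\rR\pi_*=\rR q_{2,*}q_1^*$. We define
\[
\eta_A\coloneqq\rR q_{2,*}(\gamma_A)\colon A=\rR q_{2,*}\Delta_*A\longrightarrow\rR q_{2,*}q_1^*A\tw1=\pi^*\rR\pi_*A\tw1.
\]
This is natural in $A$. It remains to check the two triangle identities.

\smallskip\noindent\textit{Step 2. We have $\pi^*(t_B)\circ\eta_{\pi^*B}=\id$.} Up to a twist, this is the first triangle identity. Put $M=\pi^*B$. Since $\pi q_1=\pi q_2$, we have $q_1^*M=q_2^*M$, and the two maps called $\rho$ coincide. By Lemma~\ref{lem:admissible}(2), we have $\pi^*t_B=t^{(2)}_M$. The claim is now Lemma~\ref{lem:section} with $k=2$ and $\gamma=\gamma_M$.

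\smallskip\noindent\textit{Step 3. We have $t_{\rR\pi_*A}\circ\rR\pi_*(\eta_A)=\id$.} Apply Lemma~\ref{lem:admissible}(3) to $h=\pi$. In its notation, $X=P$, $\pi_X=q_1$ and $h'=q_2$, and \eqref{eqn:swap} comes from the isomorphism $\rR\pi_*\rR q_{2,*}\simeq\rR\pi_*\rR q_{1,*}$. This isomorphism turns $t_{\rR\pi_*A}$ into $\rR\pi_*(t^{(1)}_A)$. It turns $\rR\pi_*(\eta_A)=\rR\pi_*\rR q_{2,*}(\gamma_A)$ into $\rR\pi_*\rR q_{1,*}(\gamma_A)$. Hence
\[
t_{\rR\pi_*A}\circ\rR\pi_*(\eta_A)=\rR\pi_*\bigl(t^{(1)}_A\circ\rR q_{1,*}(\gamma_A)\bigr),
\]
which is the identity by Lemma~\ref{lem:section} with $k=1$.
\end{proof}

\section{Duality for general morphisms}\label{sec:general}

We now pass from the projective line to an arbitrary compactifiable morphism $f\colon X\to Y$ of adic spaces, which we fix for this section.

\subsection{The functor \texorpdfstring{$f^\natural$}{f-natural}}

\begin{construction}\label{constr:natural}
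The functor $\rR f^\bg_!\colon D(X_\et)\to D(Y_\bg)$ is exact and commutes with direct sums. Its source is the derived category of a Grothendieck abelian category, so it has a right adjoint by Brown representability \cite[Th.~14.3.1]{KS}. We define $f^\natural\colon D(Y_\et)\to D(X_\et)$ as $\epsilon^*$ followed by this right adjoint. Thus
\begin{equation}\label{eqn:natural}
\Hom(\F,f^\natural\G)=\Hom(\rR f^\bg_!\F,\epsilon^*\G).
\end{equation}
Let $\tau\colon\rR f^\bg_!f^\natural\G\to\epsilon^*\G$ be the counit.

For $\E\in D(Y_\et)$, a map $\E\to\rR f_*\rR\cHom(\F,f^\natural\G)$ is the same as a map $a\colon f^*\E\otimes\F\to f^\natural\G$. We send it to the composite
\begin{equation}\label{eqn:PD-def}
\epsilon^*\E\otimes\rR f^\bg_!\F\simeq\rR f^\bg_!(f^*\E\otimes\F)\xr{\ \rR f^\bg_!(a)\ }\rR f^\bg_!f^\natural\G\xr{\ \tau\ }\epsilon^*\G.
\end{equation}
By \eqref{eqn:hom-big} and the Yoneda lemma, this defines
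\[
\PD^\bg_f(\F,\G)\colon\rR f_*\rR\cHom(\F,f^\natural\G)\longrightarrow\rR\cHom_\bg(\rR f^\bg_!\F,\G).
\]
Composing with restriction to $Y_\et$, we obtain
\[
\PD_f(\F,\G)\colon\rR f_*\rR\cHom(\F,f^\natural\G)\longrightarrow\rR\cHom(\rR f_!\F,\G).
\]
This is the usual duality map attached to the trace $\tau_Y\colon\rR f_!f^\natural\G\to\G$.
\end{construction}

\begin{proposition}\label{prop:formal}
The map $\PD^\bg_f(\F,\G)$ is an isomorphism for all $\F$ and $\G$. If $(f,\F)$ has base change, then $\PD_f(\F,\G)$ is an isomorphism as well.
\end{proposition}

\begin{proof}
By \eqref{eqn:natural}, sending $a$ to \eqref{eqn:PD-def} is a bijection for every $\E$. If $(f,\F)$ has base change, then $\rR f^\bg_!\F$ is cartesian, so the targets of the two duality maps agree.
\end{proof}

Our task is therefore to compute $f^\natural$. The next lemma shows that this is a local problem.

\begin{lemma}\label{lem:local}
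There are natural isomorphisms
\begin{enumerate}
\item $(f^\natural\G)|_{X_V}\simeq f_V^\natural(\G|_V)$ for an open subspace $V\subset Y$;
\item $u^*f^\natural\G\simeq(fu)^\natural\G$ for a compactifiable \'etale morphism $u\colon U\to X$;
\item $\rR i^!f^\natural\G\simeq(fi)^\natural\G$ for a closed immersion $i\colon Z\to X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $v\colon V\to Y$ and $v'\colon X_V\to X$ be the inclusions. For $\F\in D(X_{V,\et})$, put $A=\rR f^\bg_!v'_!\F$. Lemma~\ref{lem:big-shriek} gives $A\simeq v_!\Lambda\otimes A=v_!(A|_V)$ and $A|_V=\rR f^\bg_{V,!}\F$. Hence
\[
\Hom(\F,v'^*f^\natural\G)=\Hom(A,\epsilon^*\G)=\Hom\bigl(A|_V,\epsilon^*(\G|_V)\bigr)=\Hom\bigl(\F,f_V^\natural(\G|_V)\bigr).
\]

(2) and (3). Lemma~\ref{lem:big-shriek}(2),(4) gives $\rR(fu)^\bg_!\F\simeq\rR f^\bg_!(u_!\F)$ and $\rR(fi)^\bg_!\F\simeq\rR f^\bg_!(i_*\F)$. Now pass to right adjoints.
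\end{proof}

\subsection{Smooth morphisms}

We recall the smooth trace of \cite[Th.~6.1.1]{LRZ}. It assigns a map $\tr_f\colon\rR f_!\Lambda\tw d\to\Lambda$ to each separated taut smooth morphism $f$ of equidimension $d$. These maps are compatible with composition and with the base change maps. For \'etale $f$, the trace is the counit $f_!f^*\Lambda\to\Lambda$. For the projective line over an algebraically closed field, it is the algebraic trace, which sends $\xi$ to $1$.

\begin{construction}\label{constr:big-trace}
Suppose that $f$ is smooth of equidimension $d$. By Theorem~\ref{thm:huber}(1), the complex $\rR f^\bg_!\Lambda\tw d$ lies in $D^{\le0}(Y_\bg)$. A map from it to $\Lambda$ is therefore a map of sheaves from its $\cH^0$ to $\Lambda$. Such maps can be defined, and compared, on the small sites $T_\et$. The maps $\tr_{f_T}$ commute with base change, so they define
\[
\tr^\bg_f\colon\rR f^\bg_!\Lambda\tw d\longrightarrow\Lambda.
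\]
For the same reason, the maps $\tr^\bg_f$ are compatible with composition.

For $\G\in D(Y_\et)$, we let $\alpha_f\colon f^*\G\tw d\to f^\natural\G$ be the map that corresponds under \eqref{eqn:natural} to
\[
\rR f^\bg_!f^*\G\tw d\simeq\epsilon^*\G\otimes\rR f^\bg_!\Lambda\tw d\xr{\ \id\otimes\tr^\bg_f\ }\epsilon^*\G.
\]
\end{construction}

\begin{theorem}\label{thm:smooth}
If $f$ is smooth of equidimension $d$, then $\alpha_f\colon f^*\G\tw d\to f^\natural\G$ is an isomorphism for every $\G\in D(Y_\et)$.
\end{theorem}

\begin{proof}
\textit{Step 1. For $\pi\colon\PP^1_S\to S$, we have $t_\Lambda=\tr^\bg_\pi$.} The sheaf $\cH^0(\rR\pi_*\Lambda\tw1)$ is free with basis $\xi$, and $t_\Lambda(\xi)=1$. The locally constant function $\tr_\pi(\xi)$ equals $1$ at each geometric point of rank $1$. Every point has a generization of rank $1$, so the function is identically $1$.

\smallskip\noindent\textit{Step 2. The case of $q\colon Q=(\PP^1_Y)^d\to Y$.} Write $q=p_1\circ\dots\circ p_d$ as a tower of relative projective lines, and let $\F\in D(Q_\et)$. By Lemma~\ref{lem:admissible}, the successive pushforwards of $\epsilon^*\F$ along the tower are admissible, and so are the twisted pullbacks of $\epsilon^*\G$. Applying Theorem~\ref{thm:P1} $d$ times, we get bijections
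\[
\Hom\bigl(\F,q^*\G\tw d\bigr)=\Hom\bigl(\epsilon^*\F,q^*\epsilon^*\G\tw d\bigr)\xr{\ \sim\ }\Hom(\rR q^\bg_!\F,\epsilon^*\G)=\Hom(\F,q^\natural\G).
\]
Each of the $d$ counits used here is of the form $t_B$ with $B$ cartesian. By Lemma~\ref{lem:admissible}(1) and Step 1, it equals $\id\otimes\tr^\bg_{p_k}$. The composite of the counits is therefore $\id\otimes\tr^\bg_q$, so the displayed bijection is composition with $\alpha_q$. As $\F$ is arbitrary, $\alpha_q$ is an isomorphism.

\smallskip\noindent\textit{Step 3. Compatibility with \'etale maps.} Let $u\colon U\to X$ be compactifiable and \'etale. We claim that $u^*\alpha_f=\alpha_{fu}$ under Lemma~\ref{lem:local}(2). By Lemma~\ref{lem:big-shriek}(3), both sides correspond under \eqref{eqn:natural} to maps of the form
\[
\id\otimes\sigma\colon\epsilon^*\G\otimes\rR(fu)^\bg_!\Lambda\tw d\longrightarrow\epsilon^*\G.
\]
For $\alpha_{fu}$, we have $\sigma=\tr^\bg_{fu}$. For $u^*\alpha_f$, the map $\sigma$ is induced by the counit $u_!\Lambda\to\Lambda$, followed by $\tr^\bg_f$. These agree, because the counit is $\tr_u$ and traces are compatible with composition.

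\smallskip\noindent\textit{Step 4. The general case.} By Lemma~\ref{lem:local}(1), we may assume that $Y$ is affinoid. Then $X$ is covered by affinoid opens $u\colon U\to X$ that admit an \'etale $Y$-morphism $v\colon U\to\DD^d_Y\subset Q$. Both $u$ and $v$ are quasicompact and separated, hence compactifiable. Step 3 gives $u^*\alpha_f=\alpha_{fu}=\alpha_{qv}=v^*\alpha_q$, which is an isomorphism by Step 2.
\end{proof}

\begin{corollary}\label{cor:local-formula}
Suppose that $f=h\circ i$, where $i$ is a closed immersion and $h$ is compactifiable and smooth of equidimension $d$. Then $f^\natural\G\simeq\rR i^!h^*\G\tw d$. Under this isomorphism, the trace $\tau_Y\colon\rR f_!f^\natural\G\to\G$ is the composite
\[
\rR h_!\,i_*\rR i^!h^*\G\tw d\longrightarrow\rR h_!h^*\G\tw d\xr{\ \id\otimes\tr_h\ }\G.
\]
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:local}(3) with Theorem~\ref{thm:smooth}.
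\end{proof}

This completes the proof of Theorem~\ref{intro:general}.

\subsection{Duality and base change}

We next show that the base change hypothesis in Proposition~\ref{prop:formal} cannot be weakened. The argument uses the projective bundle formula once more.

\begin{theorem}\label{thm:criterion}
For $\F\in D(X_\et)$, the following are equivalent.
\begin{enumerate}
\item The pair $(f,\F)$ has base change.
\item The map $\PD_{f_T}(\F_T,\G)$ is an isomorphism for every $T\in Y_\bg$ and every $\G\in D(T_\et)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $A=\rR f^\bg_!\F$, so that $A|_T=\rR f^\bg_{T,!}\F_T$. If (1) holds, then every $A|_T$ is cartesian, and (2) follows from Proposition~\ref{prop:formal}. Now assume (2). We must show that all transition maps of $A$ are isomorphisms.

\smallskip\noindent\textit{Step 1. Retractions.} Apply (2) with $\G=A_T$ and take global sections. We find that the identity of $A_T$ is the restriction to $T_\et$ of a map $r^T\colon A|_T\to\epsilon^*A_T$. Equivalently, $r^T\circ\kappa^T=\id$, where $\kappa^T\colon\epsilon^*A_T\to A|_T$ is the counit. Restricting this equality to $T'_\et$ shows that $c_g$ has a left inverse, for every $g\colon T'\to T$ in $Y_\bg$.

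\smallskip\noindent\textit{Step 2. The affine line.} Fix $T\in Y_\bg$ and put $B=A|_T$. Let $\pi\colon P=\PP^1_T\to T$ and $a\colon\bA^1_T\to T$ be the projections. We show that $c_a$ has a right inverse.

Consider the endomorphism $e=\kappa^P\circ r^P$ of $\pi^*B$. It factors through a cartesian complex, and its restriction to $P_\et$ is the identity. By Lemma~\ref{lem:admissible}(4), the complex $B$ is admissible. So the adjoint $B\to\rR\pi_*\pi^*B$ of $e$ factors through $\beta_B$. In other words,
\[
e=\pi^*e_0+\xi\circ\pi^*e_1
\]
for some $e_0\colon B\to B$ and $e_1\colon B\to B\tw{-1}$. The class $\xi$ vanishes on $\bA^1_T$, so $e|_{\bA^1_T}=a^*e_0$.

Restricting further along the zero section, we see that $e_0$ is a restriction of $e$. Hence $e_0$ factors through a cartesian complex on $T_\bg$. By adjunction, every map from a cartesian complex to $B$ factors through $\kappa^T$. Thus $e_0=\kappa^T\circ r'$ for some $r'\colon B\to\epsilon^*A_T$. On the small site of $\bA^1_T$, the equality $e|_{\bA^1_T}=a^*e_0$ now reads
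\[
\id=c_a\circ r'_{\bA^1_T}.
\]
Together with Step 1, this shows that $c_a$ is an isomorphism.

\smallskip\noindent\textit{Step 3. Conclusion.} Transition maps are isomorphisms for open immersions, for projections $\bA^1_T\to T$ by Step 2, and for closed immersions because $A$ is admissible. Locally on its source, every morphism in $Y_\bg$ is a composite of morphisms of these three kinds.
\end{proof}

\begin{corollary}\label{cor:proper}
Let $f$ be proper and of finite type. Let $\F\in D(X_\et)$ have overconvergent cohomology sheaves whose restrictions to the fibers over all geometric points of rank $1$ are Zariski-constructible. Then
\[
\PD_f(\F,\G)\colon\rR f_*\rR\cHom(\F,f^\natural\G)\longrightarrow\rR\cHom(\rR f_*\F,\G)
\]
is an isomorphism for every $\G\in D(Y_\et)$.
\end{corollary}

\begin{proof}
Under these assumptions, $(f,\F)$ has base change by \cite[Lem.~6.3.1]{LRZ}, which rests on \cite[Th.~3.15]{BH}. So Proposition~\ref{prop:formal} applies.
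\end{proof}

\section{Trace and duality for rigid-analytic spaces}\label{sec:rigid}

In this section, we identify $f^\natural\omega_Y$ and deduce the results of the introduction on rigid-analytic spaces. Throughout, $K$ is a nonarchimedean field of characteristic $0$.

\subsection{Dualizing complexes}

We need the following facts about the dualizing complexes of rigid-analytic spaces over $K$.

\begin{enumerate}[label=\upshape{(D\arabic*)}]
\item\label{D1} The complex $\omega_X$ is Zariski-constructible and \'etale local on $X$, and $\Lambda\to\rR\cHom(\omega_X,\omega_X)$ is an isomorphism. For a finite extension $L/K$, one has $\omega_{\Spa(L)}=\Lambda$ \cite[Th.~3.21]{BH}.
\item\label{D2} A closed immersion $i\colon X\to Y$ has a trace $\Tr_i\colon i_*\omega_X\to\omega_Y$, whose adjoint $\omega_X\to\rR i^!\omega_Y$ is an isomorphism. These traces are compatible with composition and are \'etale local on $Y$ \cite[Constr.~7.2.1, Rmk.~7.2.3]{LRZ}.
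\item\label{D3} If $h\colon X\to Y$ is separated, taut and smooth of equidimension $d$, there is a canonical isomorphism $\omega_X\simeq h^*\omega_Y\tw d$, and hence a trace $\Tr_h=\id\otimes\tr_h\colon\rR h_!\,\omega_X\to\omega_Y$. These traces are also compatible with composition and \'etale local on $Y$ \cite[Cor.~7.1.2, Constr.~7.2.7, Rmk.~7.2.10]{LRZ}.
\item\label{D4} If $h\circ i'=i\circ h'$ with $i,i'$ as in \ref{D2} and $h,h'$ as in \ref{D3}, then $\Tr_h\circ\rR h_!(\Tr_{i'})=\Tr_i\circ i_*(\Tr_{h'})$ \cite[Th.~7.2.19]{LRZ}.
\end{enumerate}

\subsection{The trace map}

Let $f\colon X\to Y$ be a compactifiable morphism of rigid-analytic spaces over $K$. We view a classical point $x\in X$ as a reduced closed subspace $i_x\colon x\to X$. If $y=f(x)$, then $f_x\colon x\to y$ is finite \'etale, as $K$ has characteristic $0$.

\begin{definition}\label{def:normalized}
A map $\sigma\colon\rR f_!\,\omega_X\to\omega_Y$ is \emph{normalized} if
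\begin{equation}\label{eqn:normalized}
\sigma\circ\rR f_!(\Tr_{i_x})=\Tr_{i_y}\circ\,i_{y,*}(\Tr_{f_x})\colon(fi_x)_*\omega_x\longrightarrow\omega_Y
\end{equation}
for every classical point $x\in X$ with image $y$. A map $\rR f^\bg_!\omega_X\to\epsilon^*\omega_Y$ is \emph{normalized} if its restriction to $Y_\et$ is.
\end{definition}

\begin{lemma}\label{lem:normalized}
The traces in \ref{D2} and \ref{D3} are normalized. If $f$, $g$ and $gf$ are compactifiable and $\sigma_f$, $\sigma_g$ are normalized maps for $f$ and $g$, then $\sigma_g\circ\rR g_!(\sigma_f)$ is a normalized map for $gf$.
\end{lemma}

\begin{proof}
For a closed immersion, $f_x$ is an isomorphism, and \eqref{eqn:normalized} follows from \ref{D2}. For a smooth morphism, \eqref{eqn:normalized} is a case of \ref{D4}. For the last claim, apply \eqref{eqn:normalized} first to $\sigma_f$ at $x$ and then to $\sigma_g$ at $y$, and use that the traces of $f_x$ and $g_y$ compose to the trace of $(gf)_x$.
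\end{proof}

\begin{theorem}\label{thm:trace}
There is a unique normalized map $\Tr^\bg_f\colon\rR f^\bg_!\omega_X\to\epsilon^*\omega_Y$. The corresponding map $\omega_X\to f^\natural\omega_Y$ is an isomorphism.
\end{theorem}

\begin{proof}
Put $\Omega=f^\natural\omega_Y$.

\smallskip\noindent\textit{Step 1. Normalization is a local condition on $X$.} Let $x\in X$ be a classical point. Since $fi_x$ is finite, the complex $\rR f^\bg_!i_{x,*}\omega_x$ is cartesian by Lemma~\ref{lem:big-shriek}. So \eqref{eqn:natural} gives
\[
\Hom(i_{x,*}\omega_x,\Omega)=\Hom\bigl((fi_x)_*\omega_x,\omega_Y\bigr).
\]
Let $\theta_x\colon i_{x,*}\omega_x\to\Omega$ correspond to the right-hand side of \eqref{eqn:normalized}. For an open $U\subset X$, call a map $\phi\colon\omega_U\to\Omega|_U$ normalized if $\phi\circ\Tr_{i_x}=\theta_x|_U$ for all classical points $x\in U$.

Suppose that $f(U)\subset V$ for an open $V\subset Y$, and that $U\to X_V$ is compactifiable. Let $f'\colon U\to V$ be the induced morphism. By Lemma~\ref{lem:local}, the maps $\phi\colon\omega_U\to\Omega|_U$ correspond to the maps $\rR f'^{\,\bg}_!\omega_U\to\epsilon^*\omega_V$. By naturality of \eqref{eqn:natural} and locality of the closed trace, the two notions of being normalized agree. This applies in particular to $U=X$ and $V=Y$. So we must show that there is a unique normalized map $\omega_X\to\Omega$, and that it is an isomorphism.

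\smallskip\noindent\textit{Step 2. Local existence.} The space $X$ is covered by affinoid opens $U$ mapping to affinoid opens $V\subset Y$ such that $U\to V$ factors as
\[
U\xr{\ i\ }\DD^d_V\xr{\ h\ }V
\]
with $i$ a closed immersion. By \ref{D2}, \ref{D3}, Corollary~\ref{cor:local-formula} and Lemma~\ref{lem:local}, we have an isomorphism
\[
\phi_U\colon\omega_U\simeq\rR i^!\omega_{\DD^d_V}\simeq\rR i^!h^*\omega_V\tw d\simeq\Omega|_U.
\]
By Corollary~\ref{cor:local-formula}, the corresponding map on $V_\et$ is $\Tr_h\circ\rR h_!(\Tr_i)$. Hence $\phi_U$ is normalized, by Lemma~\ref{lem:normalized}.

\smallskip\noindent\textit{Step 3. Uniqueness.} By Step 2 and \ref{D1}, the complex $\E=\rR\cHom(\omega_X,\Omega)$ is a sheaf placed in degree $0$, and it is free with basis $\phi_U$ over each $U$ as in Step 2. Consequently, $\Hom(\omega_{U'},\Omega|_{U'})=\E(U')$ for every open $U'\subset X$.

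Consider two normalized sections of $\E$ over $U'$. On $U'\cap U$, their difference is $c\,\phi_U$ for a locally constant function $c$ with values in $\Lambda$. At a classical point $x$, we get $c(x)\,\phi_U\circ\Tr_{i_x}=0$, and so $c(x)\Tr_{i_x}=0$. The adjoint of $\Tr_{i_x}$ is an isomorphism with source $\omega_x=\Lambda$, so $c(x)=0$. Every nonempty open subset contains a classical point. Therefore $c=0$, and the two sections agree.

\smallskip\noindent\textit{Step 4. Gluing.} By Step 3, the sections $\phi_U$ agree on overlaps. They glue to a global section of $\E$, which is a normalized isomorphism $\omega_X\to\Omega$. It is the only normalized map, again by Step 3.
\end{proof}

We write $\Tr_f\colon\rR f_!\,\omega_X\to\omega_Y$ for the restriction of $\Tr^\bg_f$ to $Y_\et$. Part (3) of the next proposition shows that this does not conflict with the earlier notation.

\begin{proposition}\label{prop:trace-properties}
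\leavevmode
\begin{enumerate}
\item If $f$, $g$ and $gf$ are compactifiable, then $\Tr^\bg_{gf}=\Tr^\bg_g\circ\rR g^\bg_!(\Tr^\bg_f)$. In particular, $\Tr_{gf}=\Tr_g\circ\rR g_!(\Tr_f)$.
\item If $Y'\to Y$ is \'etale, then $\Tr^\bg_f$ restricts to $\Tr^\bg_{f_{Y'}}$.
\item If $f$ is smooth or proper, then $\Tr_f$ is the trace constructed in \cite{LRZ}.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case, we use the uniqueness in Theorem~\ref{thm:trace}. In (1), the right-hand side is normalized by Lemma~\ref{lem:normalized}. In (2), the restriction is normalized because the traces in \ref{D2} and \ref{D3} are \'etale local on the target.

For (3), first let $f$ be smooth. After decomposing $X$, we may assume that $f$ has equidimension $d$. The trace in \ref{D3} is the restriction of $\id\otimes\tr^\bg_f$, and it is normalized by Lemma~\ref{lem:normalized}.

Now let $f$ be proper. As $\omega_X$ is Zariski-constructible, the complex $\rR f^\bg_!\omega_X$ is cartesian by \cite[Lem.~6.3.1]{LRZ}. So the proper trace of \cite{LRZ} extends to the big site. That trace is compatible with composition, and it agrees with \ref{D2} for closed immersions and with \ref{D3} for smooth proper morphisms \cite[Th.~7.4.1, Prop.~7.4.5]{LRZ}. Applied to $f\circ i_x=i_y\circ f_x$, these properties give \eqref{eqn:normalized}.
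\end{proof}

This completes the proof of Theorem~\ref{intro:trace}.

\subsection{Poincar\'e duality for arbitrary coefficients}

We identify $f^\natural\omega_Y$ with $\omega_X$ by Theorem~\ref{thm:trace}. The counit $\tau$ then becomes $\Tr^\bg_f$. We put
\[
\PD^\bg_f(\F)\coloneqq\PD^\bg_f(\F,\omega_Y)\qquad\text{and}\qquad\PD_f(\F)\coloneqq\PD_f(\F,\omega_Y).
\]

\begin{theorem}\label{thm:rigid-duality}
Let $f\colon X\to Y$ be a compactifiable morphism of rigid-analytic spaces over $K$, and let $\F\in D(X_\et)$. Then
\[
\PD^\bg_f(\F)\colon\rR f_*\rR\cHom(\F,\omega_X)\longrightarrow\rR\cHom_\bg(\rR f^\bg_!\F,\omega_Y)
\]
is an isomorphism. If $(f,\F)$ has base change, then the target is $\rR\cHom(\rR f_!\F,\omega_Y)$, and $\PD_f(\F)$ is an isomorphism. If $f$ is proper and $\F$ is Zariski-constructible, then $(f,\F)$ has base change, and $\PD_f(\F)$ is the duality map of \cite{LRZ}.
\end{theorem}

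\begin{proof}
The first two assertions follow from Proposition~\ref{prop:formal} and Theorem~\ref{thm:trace}. In the last one, base change is \cite[Lem.~6.3.1]{LRZ}. To compare the two duality maps, take $\E=\rR f_*\rR\cHom(\F,\omega_X)$ in \eqref{eqn:PD-def}, let $a$ correspond to the identity, and restrict to $Y_\et$. We obtain the cup product, followed by evaluation and by $\Tr_f$. By Proposition~\ref{prop:trace-properties}(3), this is the pairing that defines the duality map of \cite{LRZ}.
\end{proof}

\begin{corollary}\label{cor:absolute}
Let $K$ be algebraically closed, let $f\colon X\to\Spa(K)$ be separated, taut and smooth of equidimension $d$, and let $\LL$ be a local system of finite free $\Lambda$-modules on $X$. Then
\[
\rR\Gamma\bigl(X,\LL^\vee\tw d\bigr)\simeq\rR\Hom_\bg(\rR f^\bg_!\LL,\Lambda),
\]
and the assertions of Corollary~\ref{intro:absolute} hold.
\end{corollary}

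\begin{proof}
The isomorphism is Theorem~\ref{thm:rigid-duality} for $\F=\LL$. The complex $\rR f^\bg_!\LL$ has cohomology in degrees $[0,2d]$, and its canonical filtration gives the spectral sequence. For $X=\DD^1$ and $\LL=\mu_n$, its terms of low degree give $\Hom_\bg(\cH^2_c,\Lambda)\simeq\Hh^0(\DD^1,\Lambda)$ and an exact sequence
\[
0\longrightarrow\Ext^1_\bg(\cH^2_c,\Lambda)\longrightarrow\Hh^1(\DD^1,\Lambda)\longrightarrow\Hom_\bg(\cH^1_c,\Lambda).
\]
The stalk of $(\cH^1_c)_T$ at a geometric point $\Spa(C)\to T$ of rank $1$ is $\Hh^1_c(\DD^1_C,\mu_n)$, which vanishes by \cite[Cor.~5.1.7]{LRZ}. A section of $\Lambda$ that vanishes at all points of rank $1$ is zero. Hence $\Hom_\bg(\cH^1_c,\Lambda)=0$.
\end{proof}

\subsection{The range of duality on the small site}

We finish with a converse that tests duality only against dualizing complexes. The idea is that duality on the small site forces every linear form on compactly supported cohomology to be constant in connected families.

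\begin{theorem}\label{thm:omega-converse}
Let $f\colon X\to Y$ be a compactifiable, partially proper morphism of rigid-analytic spaces over $K$, and let $\F\in D(X_\et)$ have overconvergent cohomology sheaves. The following are equivalent.
\begin{enumerate}
\item The pair $(f_L,\F_L)$ has base change for every nonarchimedean extension $L/K$.
\item The map $\PD_{f_L}(\F_L)$ is an isomorphism for every nonarchimedean extension $L/K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:rigid-duality} shows that (1) implies (2). Assume (2). This condition is stable under extension of $K$, so it suffices to show that $(f,\F)$ has base change. Fix $m\in\Z$. Recall that $\Lambda$ is an injective cogenerator of the category of $\Lambda$-modules.

\smallskip\noindent\textit{Step 1. Linear forms extend to the big site.} Let $M/K$ be an algebraically closed nonarchimedean extension, let $y\in Y(M)$, and let $z\colon Z\to\Spa(M)$ be the fiber of $f$ over $y$. Put $\cH=\cH^m(\rR z^\bg_!\F_Z)$, so that $\cH(\Spa(M))=\Hh^m_c(Z,\F_Z)$. We claim that every linear form on this group is induced by a map of sheaves $\cH\to\Lambda$.

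Let $i\colon\Spa(M)\to Y_M$ and $i'\colon Z\to X_M$ be the closed immersions. Apply $\Hom(i_*\Lambda[m],-)$ to the isomorphism $\PD_{f_M}(\F_M)$. By \eqref{eqn:PD-def}, we find that
\[
\Hom\bigl(i'_*\F_Z[m],\omega_{X_M}\bigr)\longrightarrow\Hom\bigl(i_*\rR z_!\F_Z[m],\omega_{Y_M}\bigr),\qquad a\longmapsto\Tr_{f_M}\circ\rR f_{M,!}(a),
\]
is bijective. By \ref{D2} and Proposition~\ref{prop:trace-properties}, this map is identified with
\[
\Hom\bigl(\F_Z[m],\omega_Z\bigr)\longrightarrow\Hom\bigl(\rR z_!\F_Z[m],\Lambda\bigr)=\Hom_\Lambda\bigl(\Hh^m_c(Z,\F_Z),\Lambda\bigr),\qquad a\longmapsto\Tr_z\circ\rR z_!(a).
\]
Since $\Tr_z\circ\rR z_!(a)$ is the restriction of $\Tr^\bg_z\circ\rR z^\bg_!(a)$, the claim follows.

\smallskip\noindent\textit{Step 2. Reduction to an extension of fields.} Let $g\colon T\to Y$ be locally of finite type. Overconvergence is preserved by pullback and by the functors $\rR^kf_!$ for partially proper $f$ \cite[\S~8.2]{Hub}. So both sides of $g^*\rR f_!\F\to\rR f_{T,!}\F_T$ have overconvergent cohomology sheaves, and it suffices to compare their stalks over a point $t\in T$ of rank $1$.

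Let $L$ be a completed algebraic closure of the residue field of $t$, and let $C\subset L$ be the completed algebraic closure of the residue field of $g(t)$. Let $Z$ be the fiber of $f$ over $\Spa(C)\to Y$. By Theorem~\ref{thm:huber}(3), the map on stalks in degree $m$ is
\[
\nu\colon\Hh^m_c(Z,\F_Z)\longrightarrow\Hh^m_c(Z_L,\F_{Z_L}).
\]
Let $\cH$ and $\cH'$ be the sheaves of Step 1 for $Z$ and $Z_L$, on the big sites of $\Spa(C)$ and $\Spa(L)$ respectively. The point $\Spa(L)\to T$ lifts to a geometric point $\ov t$ of the rigid-analytic space $T'=T\times_Y\Spa(C)$ over $C$. By Theorem~\ref{thm:huber}(3) again, the target of $\nu$ is the stalk of $\cH_{T'}$ at $\ov t$. The map $\nu$ sends a section of $\cH$ over $\Spa(C)$ to its germ.

\smallskip\noindent\textit{Step 3. The map $\nu$ is injective.} Let $b\in\Hh^m_c(Z,\F_Z)$ be nonzero, and choose a linear form $\psi$ with $\psi(b)\ne0$. Extend $\psi$ to a map $\cH\to\Lambda$ by Step 1. Its stalk at $\ov t$ sends $\nu(b)$ to $\psi(b)$, so $\nu(b)\ne0$.

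\smallskip\noindent\textit{Step 4. The map $\nu$ is surjective.} Let $b'\in\Hh^m_c(Z_L,\F_{Z_L})$. It is the germ of a section $b\in\cH(U)$, where $U$ is a connected affinoid \'etale over $T'$, equipped with a point $u_1\in U(L)$ above $\ov t$. The base change map for $U_L\to U$ sends $b$ to a section $b_L\in\cH'(U_L)$. Each point $u\in U(L)$ gives a value
\[
b_L(u)\in\cH'(\Spa(L))=\Hh^m_c(Z_L,\F_{Z_L}).
\]
Let $\psi$ be a linear form on this group, extended to a map $\cH'\to\Lambda$ by Step 1. Then $\psi(b_L)$ is a locally constant function on $U_L$, whose value at $u$ is $\psi(b_L(u))$. Since $U$ is connected and $C$ is algebraically closed, $U_L$ is connected \cite[Th.~3.2.1]{Con}. Thus $\psi(b_L(u))$ does not depend on $u$. As $\psi$ is arbitrary, $b_L(u)$ does not depend on $u$ either.

Choose $u_0\in U(C)$. Since base change maps are transitive, we conclude that
\[
b'=b_L(u_1)=b_L(u_0)=\nu\bigl(b(u_0)\bigr).\qedhere
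\]
\end{proof}

\end{document}
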